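\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem*{qtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ext}{\operatorname{e}}
\newcommand{\eh}{\operatorname{\widehat e}}
\newcommand{\den}{\operatorname{D}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\acal}{\mathcal A}
\newcommand{\vcal}{\mathcal V}

\begin{document}

\title[Maximal resolvability]{Maximal resolvability of Lindel\"of spaces and of spaces of small extent}
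\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every regular Lindel\"of space of dispersion
character greater than $\beth_\omega$ is maximally resolvable. This
settles, for all but boundedly many cardinals, a problem of Juh\'asz,
Soukup and Szentmikl\'ossy that grew out of a question of Malykhin. If
$\aleph_\omega$ is a strong limit then no uncountable cardinal has to be
excluded.

The same method gives a consistent affirmative answer to their more
general problem on extent: if $V=L$ then every regular space whose
dispersion character exceeds its extent is maximally resolvable.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{$\kappa$-resolvable} if it has $\kappa$ pairwise
disjoint dense subsets. This notion goes back to Hewitt \cite{He} and
Ceder \cite{Ce}. The number of such subsets of a space $X$ cannot exceed
the \emph{dispersion character} $\Delta(X)$, the least size of a
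non-empty open set, and $X$ is \emph{maximally resolvable} if this bound
is attained. Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS1} constructed
in ZFC Tychonov spaces that are $\omega$-resolvable but not
$\omega_1$-resolvable, with any prescribed uncountable dispersion
character. Thus in any particular class of spaces the passage from
$\omega$-resolvability to maximal resolvability needs its own argument.

Crowded compact Hausdorff spaces are maximally resolvable, while a
crowded countable regular space need not be even 2-resolvable. Malykhin
\cite{Ma} asked whether regular Lindel\"of spaces of \emph{uncountable}
dispersion character are 2-resolvable. Pavlov \cite{Pa} and Filatova
\cite{Fi} proved that they are. Later it was shown in \cite{JSS3} that
a regular space is $\omega$-resolvable whenever its dispersion character
is greater than its extent $\ext(X)$. That paper raised the following two
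questions.
\begin{enumerate}[(I)]
\item Is every regular Lindel\"of space of uncountable dispersion
character maximally resolvable?
\item Is, more generally, every regular space $X$ with
$\Delta(X)>\ext(X)$ maximally resolvable?
\end{enumerate}
Both reduce to the case $|X|=\Delta(X)=\kappa$. Question (I) was answered
affirmatively for $\kappa=\omega_1$ in \cite{JSS3}, and for all $\kappa$
of uncountable cofinality by Lipin \cite{Li}. Lipin points out that for
$\cf(\kappa)=\omega$ even $\omega_1$-resolvability was unknown.

We prove the following results. Here $L(X)$ is the Lindel\"of degree of
$X$, and $\beth_\omega(\lambda)$ is the least strong limit cardinal
above $\lambda$.

\begin{itheorem}\label{tm:A}
Every regular space $X$ with $\Delta(X)>\beth_\omega(L(X))$ is maximally
resolvable. In particular, so is every regular Lindel\"of space with
$\Delta(X)>\beth_\omega$.
\end{itheorem}

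\begin{itheorem}\label{tm:B}
If $\aleph_\omega$ is a strong limit cardinal then every regular
Lindel\"of space of uncountable dispersion character is maximally
resolvable.
\end{itheorem}

\begin{itheorem}\label{tm:C}
If $V=L$ then every regular space $X$ with $\Delta(X)>\ext(X)$ is
maximally resolvable.
\end{itheorem}

Theorem \ref{tm:A} is a ZFC result. We do not obtain a complete ZFC
answer to either question; what remains is stated in problems
\ref{pr:lind} and \ref{pr:ext}.

In section \ref{sc:trace} we introduce \emph{trace resolvability}, a
property that controls those closed sets which meet a given set in a
set of full size. This is enough if $\kappa$ is regular. If $\kappa$ is
singular, we may have to deal with open sets that have no such large
traces. Our main theorem \ref{tm:main} turns this into an advantage. The
smallness of the traces makes a certain rank drop. As a rank can drop
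only finitely often, we obtain point-finite families of open sets, and
the lemmas of section \ref{sc:pf} convert these into a resolution.
Theorems \ref{tm:A} and \ref{tm:B} are deduced in section \ref{sc:lind},
with the help of Shelah's revised GCH \cite{Sh}, and theorem \ref{tm:C}
in section \ref{sc:ext}.

We end the introduction by fixing our terminology. All spaces are $T_1$,
and $A'$ denotes the set of accumulation points of $A$. The extent
$\ext(X)$ is the least infinite cardinal that bounds the sizes of the
closed discrete subsets of $X$. We write $\eh(X)\le\theta$ if every
subset of $X$ of size $\theta$ has an accumulation point in $X$. If every
such subset has a complete accumulation point then $X$ is
\emph{$\theta$-compact}. Both properties pass to closed subspaces. A
space $X$ is $\theta$-compact for each regular $\theta>L(X)$. A space is
\emph{left separated} if it has a well-ordering in which no point lies in
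the closure of its predecessors.

A \emph{colouring} of $X$ is a partial function on $X$. A set \emph{gets}
the colour $i$ if the colouring takes the value $i$ on it, and
\emph{omits} $i$ otherwise.

For a regular cardinal $\mu$ we put, following \cite{Pa,JSS2},
$x\in T_\mu(X)$ if for every $S\in[X]^{<\mu}$ there is
$A\in[X\setm S]^{<\mu}$ with $x\in\overline A$. If $x\notin T_\mu(X)$
then any $S\in[X]^{<\mu}$ for which there is no such $A$ will be called
a \emph{$\mu$-trap} of $x$. Clearly, $Y\subs X$ implies
$T_\mu(Y)\subs T_\mu(X)$.

El'kin \cite{El} proved that a space is $\kappa$-resolvable if each of
its non-empty open sets includes a non-empty $\kappa$-resolvable
subspace. In a regular space $X$, every non-empty open set includes a
regular closed set $F$ with $|F|=\Delta(F)\ge\Delta(X)$. This gives the
following standard reduction.

\begin{fact}\label{f:red}
A regular space $X$ is maximally resolvable provided that every non-empty
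regular closed $F\subs X$ with $|F|=\Delta(F)$ has a non-empty
$|F|$-resolvable subspace.
\end{fact}

\section{Trace resolvable spaces}\label{sc:trace}

\begin{definition}
Let $\mu$ be a regular cardinal. The space $X$ is
\emph{$\mu$-trace resolvable} if for all $Y\in[X]^\mu$ and
$H\in[X]^{<\mu}$ there is a colouring of at most $\mu$ points of
$X\setm H$, with colours in $\mu$, such that the following holds: every
open set that includes a closed set $F$ with $|F\cap Y|=\mu$ gets all the
colours $i<\mu$.
\end{definition}

Taking $Y=X$ we obtain the next fact.

\begin{fact}\label{f:reg}
If $X$ is regular, $\mu$-trace resolvable and $|X|=\Delta(X)=\mu$, then
$X$ is $\mu$-resolvable.
\end{fact}

We shall have to enlarge subsets of a space, without increasing their
size, so that they contain many of their accumulation points. The
relevant cardinal function is the \emph{density} $\den(\lambda,\theta)$.
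This is the least size of a family $\mathcal D\subs[\lambda]^\theta$ that
is \emph{dense}, in the sense that each member of $[\lambda]^\theta$
includes a member of $\mathcal D$.

\begin{lemma}\label{lm:hull}
Let $Y$ be a subset of size $\lambda$ of a space $X$, and let
$S(x)\in[X]^{\le\lambda}$ be given for each $x\in X$. Let $\Theta$ be a
set of uncountable regular cardinals $\theta\le\lambda$ satisfying
$\den(\lambda,\theta)\le\lambda$. Then there is a set $Z\supset Y$ of size
$\lambda$ such that $S(x)\subs Z$ for all $x\in Z$, and for each
$\theta\in\Theta$
\begin{enumerate}[(1)]
\item if $\eh(X)\le\theta$ then $\eh(Z)\le\theta$,
\item if $X$ is $\theta$-compact then so is $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_0=Y$. Given $Z_n$, fix for each $\theta\in\Theta$ a dense
subfamily of $[Z_n]^\theta$ of size at most $\lambda$. For each member of
these families add to $Z_n$ an accumulation point, if there is one, and
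choose it to be a complete accumulation point if possible. Add also the
sets $S(x)$ for $x\in Z_n$. Call the result $Z_{n+1}$, and let
$Z=\bigcup_{n<\omega}Z_n$. Any $A\in[Z]^\theta$ has $\theta$ points in
some $Z_n$, and so includes a member of the dense family chosen there.
This gives (1) and (2).
\end{proof}

The cardinal arithmetic that we need is summed up in the next definition.

\begin{definition}
Let $\chi<\kappa$ be cardinals and let $\Theta$ be a set of uncountable
regular cardinals below $\chi$. The pair $(\Theta,\chi)$ is
\emph{adequate for $\kappa$} if for any two (possibly equal) cardinals
$\lambda,\lambda'$ in the interval $[\chi,\kappa)$ there is
$\theta\in\Theta$ with $\den(\lambda,\theta)\le\lambda$ and
$\den(\lambda',\theta)\le\lambda'$.
\end{definition}

\begin{lemma}\label{lm:trace}
Assume that $(\Theta,\chi)$ is adequate for $\kappa$ and that $X$ is
$\theta$-compact for all $\theta\in\Theta$. Then $X$ is $\mu$-trace
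resolvable for every regular $\mu$ with $\chi<\mu\le\kappa$.
\end{lemma}

\begin{proof}
Since $|\Theta|<\mu$, there is $\theta\in\Theta$ such that
$\den(\lambda,\theta)\le\lambda$ holds for cofinally many cardinals
$\lambda<\mu$. (If $\mu$ is a successor, this means that it holds for the
predecessor of $\mu$.) By lemma \ref{lm:hull}, each member of
$[X]^{<\mu}$ is included in a $\theta$-compact member of $[X]^{<\mu}$.
Split $\{\gamma<\mu:\cf(\gamma)=\theta\}$ into stationary sets $E_i$,
$i<\mu$. Write $T=T_\mu(X)$ and fix a $\mu$-trap $S(x)$ for each
$x\in X\setm T$.

Let $Y=\{y_\gamma:\gamma<\mu\}$ and $H\in[X]^{<\mu}$ be given. We build
an increasing continuous chain $\langle Z_\gamma:\gamma<\mu\rangle$ in
$[X]^{<\mu}$, starting with $Z_0=H$. At step $\gamma$ we colour only
points of $Z_{\gamma+1}\setm Z_\gamma$. We make sure that
\begin{enumerate}[(a)]
\item $Z_{\gamma+1}$ is $\theta$-compact, contains $y_\gamma$, and
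includes $S(x)$ for all $x\in Z_\gamma\setm T$;
\item if $\gamma\in E_i$ then all of $Z_{\gamma+1}\setm Z_\gamma$ has
colour $i$;
\item if $\gamma$ is a successor ordinal, $x\in Z_\gamma\cap T$ and
$i<\gamma$, then $x$ is in the closure of a subset of
$Z_{\gamma+1}\setm Z_\gamma$ of colour $i$.
\end{enumerate}
In (c) fewer than $\mu$ pairwise disjoint sets of size $<\mu$ have to be
chosen, and this is possible by the definition of $T$. Let $Z$ be the
union of the chain.

Assume that $U$ is open, $F\subs U$ is closed, $|F\cap Y|=\mu$ and
$i<\mu$. If $F\cap Z\cap T\ne\emptyset$ then $U$ gets the colour $i$ by
(c), so suppose otherwise. For a club of limit ordinals $\gamma<\mu$ the
set $F\cap Z_\gamma$ is not included in any $Z_\beta$ with
$\beta<\gamma$. Take such a $\gamma$ in $E_i$, and choose
$A\in[F\cap Z_\gamma]^\theta$ with $|A\cap Z_\beta|<\theta$ for all
$\beta<\gamma$. By (a), $A$ has a complete accumulation point
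$x\in F\cap Z_{\gamma+1}$. If $x\in Z_\gamma$, then $S(x)\subs Z_\beta$
for some $\beta<\gamma$, and this contradicts
$x\in\overline{A\setm Z_\beta}$. Hence
$x\in Z_{\gamma+1}\setm Z_\gamma$, and $x$ has colour $i$ by (b).
\end{proof}

\section{Point-finite families of open sets}\label{sc:pf}

In this section the open sets $G_j$ play the role of lists: the colour
$j$ is intended for points of $G_j$. We begin with a greedy colouring.

\begin{lemma}\label{lm:greedy}
For any family $\{G_j:j\in J\}$ of open sets in a space $W$ there are
pairwise disjoint left separated sets $L_j\subs G_j$ with the following
property. If $U$ is open and $U\subs G_i\setm L_i$ for some $i\in J$,
then $U\subs\bigcup_{j\in J}L_j$.
\end{lemma}

\begin{proof}
Well-order $W$ and consider its points in turn. If there is $j$ such that
$x\in G_j$ and $x$ is not in the closure of the set of points already
placed in $L_j$, then place $x$ in one such $L_j$. The sets $L_j$ are
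left separated. If $U\subs G_i\setm L_i$ is open, then the choice $j=i$
was available for each $x\in U$, so $x$ was placed somewhere.
\end{proof}

For finite $J$ our next lemma is essentially due to Pavlov
\cite[Lemma 3.1]{Pa}; see also \cite[section 3]{JSS2}.

\begin{lemma}\label{lm:tpoint}
Let $\theta<\rho$ be infinite cardinals with $\rho$ regular, and let $K$
be a space with $\eh(K)\le\theta$ and $|K|\ge\rho$. Assume that
$\{G_j:j\in J\}$ is a point-finite family of open sets in $K$ and that
$K$ is covered by left separated sets $L_j\subs G_j$. Then
$T_\rho(K)\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose not, and fix a $\rho$-trap $S(x)$ for each $x\in K$. Call
$M\subs K$ \emph{large} if $|M|\ge\rho$ and $\eh(M)\le\theta$. For a large
$M$ and $D\in[M]^\rho$ put
\[
D^M=M\cap\bigcup\{A':A\in[D]^\theta\}.
\]
Then $D^M$ is large. Indeed, if $|D^M|<\rho$, then a subset of
$D\setm\bigcup\{S(x):x\in D^M\}$ of size $\theta$ would have no
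accumulation point in $M$. Also, any $\theta$ points of $D^M$ lie in $A'$
for a single $A\in[D]^\theta$. They have an accumulation point in $M$,
and this belongs to the closed set $A'$, hence to $D^M$.

By the $\Delta$-system lemma there are $D\in[K]^\rho$ and a finite
$a\subs J$ such that $|G_j\cap D|\le1$ for all $j\notin a$. Then
$D^K\cap G_j=\emptyset$ for $j\notin a$, and so
$D^K\subs\bigcup_{j\in a}L_j$. We may therefore choose a large set $M$
that is covered by the least possible finite number of the $L_j$.

One of these, say $L_j$, meets $M$ in a set $L$ of size at least $\rho$.
Identify the first $\rho$ points of $L$, in its left separating order,
with the ordinals below $\rho$. Let $D$ be the club of those
$\gamma<\rho$ for which $S(y)\cap\rho\subs\gamma$ whenever $y<\gamma$.
Any $y\in L$ has a neighbourhood that misses the points of $D$ below $y$,
while the points of $D$ above $y$ lie outside $S(y)$. Hence
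$y\notin D^M$. Thus the large set $D^M\subs M$ is disjoint from $L_j$,
contrary to the choice of $M$.
\end{proof}

The points found in lemma \ref{lm:tpoint} are approached by many disjoint
small sets. We now colour such sets for many points at once. The
induction on cardinality is modelled on the proofs of the splitting
theorems for almost disjoint families, especially on Kojman's use of the
density function in \cite{Ko}.

\begin{lemma}\label{lm:list}
Let $W$ be a regular space, $\chi$ an uncountable cardinal and
$\rho=\chi^+$. Assume that for each cardinal $\lambda$ with
$\rho\le\lambda\le|W|$ there is an uncountable regular $\theta<\chi$ such
that $\eh(W)\le\theta$ and $\den(\lambda,\theta)\le\lambda$. Let
$\{G_j:j\in J\}$ be a point-finite family of open sets, and let $O$ be an
open set covered by left separated sets $L_j\subs G_j$.

Then $W$ has a colouring such that, for every $j\in J$, each open set
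$U\subs O\cap G_j$ that includes a closed set of size at least $\rho$
gets the colour $j$.
\end{lemma}

\begin{proof}
We may assume that $|W|\ge\rho$. Write $T=T_\rho(W)$. By lemma
\ref{lm:tpoint},
\begin{equation}\tag{$*$}\label{eq:star}
\text{if $K\subs O$, $|K|\ge\rho$ and $\eh(K)\le\theta$ for some
$\theta<\chi$, then $K\cap T\ne\emptyset$.}
\end{equation}
For $x\in T$ fix $\rho$ pairwise disjoint sets of size $<\rho$, each
having $x$ in its closure, and let $S_x$ be their union. Every
neighbourhood of $x$ meets $S_x$ in $\rho$ points. Call $Z\subs W$
\emph{saturated} if $\eh(Z)\le\theta$ for some $\theta<\chi$, and
$S_x\subs Z$ for all $x\in Z\cap T$. By lemma \ref{lm:hull}, each set of
size at least $\rho$ is included in a saturated set of the same size.

Call a colouring of $Z\subs W$ \emph{good for $Z$} if the following holds
for all $j\in J$ and all open $U\subs O\cap G_j$: if $U$ includes a
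closed set that has at least $\rho$ points in $Z$, then $U$ includes a
closed set that has at least $\rho$ points of colour $j$. We prove by
induction on $\lambda\ge\rho$ that every $Y\in[W]^\lambda$ is included in
a set $Z$ of size $\lambda$ that has a good colouring. The case $Y=W$
yields the lemma.

First let $\lambda=\rho$, and take a saturated $Z\supset Y$ of size
$\rho$. There are at most $\rho$ pairs $(x,j)$ with
$x\in Z\cap T\cap G_j$. List them in type $\rho$, each $\rho$ times. When
$(x,j)$ comes up, give the colour $j$ to one of the pieces of $S_x$ that
has no coloured point yet. Suppose that $U\subs O\cap G_j$ is open,
$F\subs U$ is closed and $|F\cap Z|=\rho$. By \eqref{eq:star} there is
$x\in F\cap Z\cap T$. Any closed neighbourhood of $x$ inside $U$ has
$\rho$ points of colour $j$.

Now let $\lambda>\rho$ and $Y=\{y_\gamma:\gamma<\lambda\}$. Using the
inductive hypothesis, build an increasing continuous chain
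$\langle Z_\gamma:\gamma\le\lambda\rangle$ with $Z_0=\emptyset$, together
with saturated sets $H_\gamma$, so that
\[
Z_\gamma\cup\{y_\gamma\}\subs H_\gamma\subs Z_{\gamma+1},\qquad
|Z_{\gamma+1}|=\rho+|\gamma|,
\]
and $Z_{\gamma+1}$ has a good colouring $c_{\gamma+1}$. Colour
$Z=Z_\lambda$ by using $c_{\gamma+1}$ on $Z_{\gamma+1}\setm Z_\gamma$.

To see that this is good, let $U\subs O\cap G_j$ be an open set that
includes a closed set having $\rho$ points in $Z$. Let $\delta\le\lambda$
be the least ordinal such that $|F\cap Z_\delta|\ge\rho$ for some closed
$F\subs U$, and fix such an $F$.

We claim that $\delta$ is a successor. Otherwise $\cf(\delta)=\rho$,
because $|F\cap Z_\gamma|<\rho$ for all $\gamma<\delta$. So there is one
$\theta<\chi$ such that $\eh(H_\gamma)\le\theta$ for cofinally many
$\gamma<\delta$. Each subset of $Z_\delta$ of size $\theta$ lies in one of
these $H_\gamma$, hence $\eh(F\cap Z_\delta)\le\theta$. By
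\eqref{eq:star} there is $x\in F\cap Z_\delta\cap T$. Then
$S_x\subs Z_{\gamma+1}$ for some $\gamma<\delta$, so a closed
neighbourhood of $x$ inside $U$ has $\rho$ points in $Z_{\gamma+1}$. This
contradicts the minimality of $\delta$.

Thus $\delta=\gamma+1$. As $c_\delta$ is good for $Z_\delta$, some closed
$F'\subs U$ has $\rho$ points at which $c_\delta$ takes the value $j$. By
the minimality of $\delta$, fewer than $\rho$ of them lie in $Z_\gamma$.
The others have colour $j$ in our colouring of $Z$.
\end{proof}

\section{The Main Theorem}\label{sc:main}

It remains to find point-finite families to which lemma \ref{lm:list}
applies. We get them from a rank that drops only finitely often. A
similar device is familiar from the theory of regular ultrafilters, see
e.g.\ \cite{Ka}. We first define the rank.

Fix a singular cardinal $\kappa$, a set $X$ of size $\kappa$ and a
sufficiently large regular cardinal $\vartheta$. By a \emph{model} we
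mean an elementary submodel $N$ of $H(\vartheta)$ such that $|N|<\kappa$,
the cardinal $|N|$ is a subset of $N$, the set $N\cap\kappa$ is cofinal
in $\kappa$, and $N$ contains a bijection from $\kappa$ onto $X$. For a
cardinal $\nu$ with $|N|\le\nu<\kappa$ put
\[
N[\nu]=\{f(\xi): f\in N\text{ is a function and }\xi\in\nu\cap\dom f\}.
\]
As is well known, this is the least elementary submodel of
$H(\vartheta)$ that includes $N\cup\nu$. Note that $N[|N|]=N$ and
$|N[\nu]|=|X\cap N[\nu]|=\nu$.

\begin{definition}
For a model $N$ let $R(N)$ be the smallest set of cardinals such that
$|N|\in R(N)$ and the following holds: if $\nu\in R(N)$, and
$\mu\in N[\nu]$ is a regular cardinal with $\nu<\mu<\kappa$, then
$\mu\in R(N)$. For $x\in X$ set
\[
r_N(x)=\min\{\mu\in R(N):x\in N[\mu]\}.
\]
\end{definition}

The rank $r_N(x)$ exists because $R(N)$ is cofinal in $\kappa$.

\begin{lemma}\label{lm:rank}
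Let $N\subs N'$ be models.
\begin{enumerate}[(1)]
\item Each $\mu\in R(N)$ with $\mu\ge|N'|$ belongs to $R(N')$.
Consequently, $r_{N'}(x)\le\max\{r_N(x),|N'|\}$ for all $x\in X$.
\item If $\mu\in R(N)$ and $\mu>|N|$, then $\sup(R(N)\cap\mu)<\mu$.
\item If $\nu\in R(N)$, $A\in N[\nu]\cap[X]^{<\kappa}$ and $x\in A$, then
$r_N(x)\le\max\{\nu,|A|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $\mu$, and may assume that $\mu>|N'|$. There is
$\nu\in R(N)\cap\mu$ with $\mu\in N[\nu]$. Then $\nu'=\max\{\nu,|N'|\}$
belongs to $R(N')\cap\mu$ and $\mu\in N'[\nu']$, so $\mu\in R(N')$.

(2) Put $\nu_0=|N|$ and $\nu_{k+1}=|\sup(N[\nu_k]\cap\mu)|$. Since $\mu$
is uncountable and regular, $\sup_{k<\omega}\nu_k<\mu$. By induction,
every member of $R(N)\cap\mu$ is at most some $\nu_k$.

(3) Let $\lambda=|A|$ and fix a bijection $g\colon\lambda\to A$ in
$N[\nu]$. If $\lambda\le\nu$ then $x\in N[\nu]$. If $\lambda>\nu$ is
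regular then $\lambda\in R(N)$ and $x\in N[\lambda]$. Finally, let
$\lambda>\nu$ be singular. Then $\nu'=\max\{\nu,\cf(\lambda)\}$ belongs
to $R(N)$, and $N[\nu']$ contains cofinally many regular cardinals below
$\lambda$. Choose one of them, $\mu$, above both $\nu'$ and $g^{-1}(x)$.
Then $\mu\in R(N)$ and $x\in N[\mu]$.
\end{proof}

\begin{mtheorem}\label{tm:main}
Let $\kappa$ be singular and let $(\Theta,\chi)$ be adequate for
$\kappa$. Assume that $X$ is a regular space with
$|X|=\Delta(X)=\kappa$ and $\eh(X)\le\min\Theta$, and that $X$ is
$\mu$-trace resolvable for every regular $\mu$ with $\chi<\mu<\kappa$.
Then $X$ has a non-empty open $\kappa$-resolvable subspace.
\end{mtheorem}

\begin{proof}
Suppose not. Then for every colouring of $X$,
\begin{equation}\tag{$\dag$}\label{eq:omit}
\begin{gathered}
\text{each non-empty open set has a non-empty open subset}\\
\text{that omits some colour $i<\kappa$.}
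\end{gathered}
\end{equation}
Let $\sigma=\cf(\kappa)$ and $\rho=\chi^+$. Fix an increasing sequence
$\langle\lambda_\alpha:\alpha<\sigma\rangle$ of cardinals cofinal in
$\kappa$ with $\lambda_0>\chi+\sigma$.

\begin{claim}\label{cl:pf}
There are open sets $G(i,\alpha)$ and sets
$E_\alpha\in[X]^{\lambda_\alpha}$, for $i<\kappa$ and $\alpha<\sigma$,
such that $X=\bigcup_{\alpha<\sigma}E_\alpha$ and
\begin{enumerate}[(1)]
\item for each $i$ the sets $G(i,\alpha)$ increase with $\alpha$ and
their union is dense;
\item for each $x\in X$ there are only finitely many $i<\kappa$ such that
$i<\lambda_\alpha$ and $x\in G(i,\alpha)\setm E_\alpha$ hold for some
$\alpha<\sigma$.
\end{enumerate}
\end{claim}

\begin{proof}
We construct the sets $G(i,\alpha)$ together with an increasing chain of
models $\langle N_i:i<\kappa\rangle$, where $|N_i|=\lambda_0+|i|$. We
require that both $N_i$ and $\langle G(i,\alpha):\alpha<\sigma\rangle$ be
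elements of $N_{i+1}$.

Assume that $N_i$ is given. Go through the cardinals $\mu\in R(N_i)$ with
$\mu>|N_i|$ in increasing order. Each of them is regular, and by lemma
\ref{lm:rank}(2) fewer than $\mu$ points have been coloured before $\mu$
is reached. Apply $\mu$-trace resolvability to $Y=X\cap N_i[\mu]$, with
the set of these points as $H$. At the end we have a single colouring of
$X$.

By \eqref{eq:omit} and regularity there is a disjoint family $\vcal$ of
non-empty open sets, with dense union, such that the closure of each
$V\in\vcal$ is included in an open set that omits a colour $j(V)<\kappa$.
By the choice of the colouring,
\[
|V\cap N_i[\mu]|<\mu\quad\text{whenever $\mu\in R(N_i)$ and
$\mu>\max\{|N_i|,j(V)\}$}.
\]
As $|\vcal|\le\kappa$, we can write $\vcal$ as an increasing union of
families $\vcal_\alpha$, $\alpha<\sigma$, such that
$|\vcal_\alpha|\le\lambda_\alpha$ and $j(V)<\lambda_\alpha$ for all
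$V\in\vcal_\alpha$. Let $G(i,\alpha)=\bigcup\vcal_\alpha$. Then (1)
holds, and
\begin{equation}\tag{$\ddag$}\label{eq:small}
|G(i,\alpha)\cap N_i[\mu]|<\mu\quad\text{whenever $\mu\in R(N_i)$ and
$\mu>\max\{|N_i|,\lambda_\alpha\}$}.
\end{equation}

Having completed the construction, put
$E_\alpha=X\cap N_{\lambda_\alpha}$. These sets have the right sizes and
cover $X$. Write $r_i$ for $r_{N_i}$.

Suppose that $i<\lambda_\alpha$ and $x\in G(i,\alpha)\setm E_\alpha$, and
let $\mu=r_i(x)$. Since $N_i[\lambda_\alpha]\subs N_{\lambda_\alpha}$, we
have $\mu>\lambda_\alpha\ge|N_i|$. So there is $\nu\in R(N_i)\cap\mu$
with $\mu\in N_i[\nu]$. As $|N_{i+1}|=|N_i|$, lemma \ref{lm:rank}(1)
gives $\nu\in R(N_{i+1})$. The set
\[
A=G(i,\alpha)\cap N_i[\mu]
\]
is definable from $G(i,\alpha)$, $N_i$ and $\mu$, hence
$A\in N_{i+1}[\nu]$. Moreover $x\in A$, and $|A|<\mu$ by
\eqref{eq:small}. By lemma \ref{lm:rank}(3) we conclude that
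\[
r_{i+1}(x)<r_i(x).
\]
If $i'>i$ is another index as in (2) for the same $x$, then we have just
seen that $r_{i'}(x)>|N_{i'}|$. Hence $r_{i'}(x)\le r_{i+1}(x)<r_i(x)$ by
lemma \ref{lm:rank}(1). There is no infinite decreasing sequence of
cardinals, so (2) follows.
\end{proof}

Next we cut $X$ into layers of small extent. This step is similar to the
chain decompositions of \cite[section 2]{JSS3}. Let
\[
\Theta_\alpha=\{\theta\in\Theta:\den(\lambda_\alpha,\theta)\le
\lambda_\alpha\}.
\]
By lemma \ref{lm:hull} there is an increasing sequence of sets
$X_\alpha\supset E_\alpha$, $\alpha<\sigma$, such that
$|X_\alpha|=\lambda_\alpha$, we have $\eh(X_\alpha)\le\theta$ for all
$\theta\in\Theta_\alpha$, and $X_\alpha$ includes a
$\lambda_\alpha^+$-trap of each of its points that does not belong to
\[
P_\alpha=X_\alpha\cap T_{\lambda_\alpha^+}(X).
\]

\begin{claim}\label{cl:layer}
There are a non-empty open set $O$ and $\alpha_0<\sigma$ such that the
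sets
\[
W_\alpha=\bigl(\overline O\cap X_\alpha\bigr)\setm
\bigcup_{\beta<\alpha}X_\beta\qquad(\alpha_0<\alpha<\sigma)
\]
satisfy $\eh(W_\alpha)\le\theta$ for all $\theta\in\Theta_\alpha$.
\end{claim}

\begin{proof}
For $\alpha<\sigma$, $x\in P_\alpha$ and $i<\lambda_\alpha$ choose
pairwise disjoint sets $A(\alpha,x,i)$ of size at most $\lambda_\alpha$
with $x\in\overline{A(\alpha,x,i)}$. This can be done by recursion on
$\alpha$, because at most $\lambda_\alpha$ points are used up to the end
of stage $\alpha$. Give $A(\alpha,x,i)$ the colour $i$.

By \eqref{eq:omit}, some non-empty open set omits a colour, say one below
$\lambda_{\alpha_0}$. This open set misses $P_\beta$ for all
$\beta\ge\alpha_0$. Let $O$ be a non-empty open set whose closure is
included in it.

Now let $\alpha>\alpha_0$, $\theta\in\Theta_\alpha$ and
$A\in[W_\alpha]^\theta$. Then $A$ has an accumulation point
$x\in\overline O\cap X_\alpha$. If $x\notin W_\alpha$, then
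$x\in X_\beta\setm P_\beta$ for some $\beta$ with
$\alpha_0\le\beta<\alpha$. So $X_\beta$ includes a $\lambda_\beta^+$-trap
of $x$. This is impossible because $A\cap X_\beta=\emptyset$ and
$|A|<\lambda_\beta$.
\end{proof}

For $\alpha_0<\alpha<\sigma$ and $i<\kappa$ put
\[
G^\alpha_i=W_\alpha\cap\bigcup\{G(i,\beta):\beta<\alpha\text{ and }
i<\lambda_\beta\}.
\]
Since $W_\alpha\cap E_\beta=\emptyset$ for $\beta<\alpha$, claim
\ref{cl:pf} shows that $\{G^\alpha_i:i<\kappa\}$ is a point-finite family
of open subsets of $W_\alpha$. Apply lemma \ref{lm:greedy} in each
$W_\alpha$ to get left separated sets $L^\alpha_i\subs G^\alpha_i$, and
give each $L^\alpha_i$ the colour $i$.

By \eqref{eq:omit} there is a non-empty open $O'\subs O$ that omits some
colour $i_0$. Shrinking $O'$, we may assume that
$O'\subs G(i_0,\alpha_1)$, where $\alpha_1\ge\alpha_0$ and
$i_0<\lambda_{\alpha_1}$. For $\alpha>\alpha_1$ we then have
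$O'\cap W_\alpha\subs G^\alpha_{i_0}\setm L^\alpha_{i_0}$, and so
\[
O'\cap W_\alpha\subs\bigcup_{i<\kappa}L^\alpha_i .
\]
Moreover, if $\rho\le\lambda\le|W_\alpha|$, then by adequacy there is
$\theta\in\Theta_\alpha$ with $\den(\lambda,\theta)\le\lambda$, and
$\eh(W_\alpha)\le\theta$ by claim \ref{cl:layer}. Thus for each
$\alpha>\alpha_1$ lemma \ref{lm:list} applies to the space $W_\alpha$,
the family $\{G^\alpha_i:i<\kappa\}$ and the open set $O'\cap W_\alpha$.
The $W_\alpha$ are pairwise disjoint, so the resulting colourings
together form a new colouring of $X$.

We show that in this colouring every non-empty open $U\subs O'$ gets
every colour $i<\kappa$. Shrinking $U$, we may assume that
$U\subs G(i,\beta)$, where $\beta\ge\alpha_1$ and $i<\lambda_\beta$.
There is a closed $F\subs U$ of size $\kappa$. Since
$|X_\beta|+\sigma\cdot\chi<\kappa$, we have $|F\cap W_\alpha|\ge\rho$ for
some $\alpha>\beta$. As $U\cap W_\alpha\subs O'\cap G^\alpha_i$, lemma
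\ref{lm:list} shows that $U$ gets the colour $i$. This contradicts
\eqref{eq:omit}.
\end{proof}

\section{Applications to Lindel\"of spaces}\label{sc:lind}

Combining the main theorem with lemma \ref{lm:trace} we get the following
result.

\begin{theorem}\label{tm:comp}
Let $(\Theta,\chi)$ be adequate for $\kappa$, and let $X$ be a regular
space with $|X|=\Delta(X)=\kappa$ that is $\theta$-compact for all
$\theta\in\Theta$. Then $X$ is maximally resolvable.
\end{theorem}

\begin{proof}
The assumptions pass to non-empty regular closed subspaces. So, by fact
\ref{f:red}, it is enough to find a non-empty $\kappa$-resolvable
subspace of $X$. By lemma \ref{lm:trace}, $X$ is $\mu$-trace resolvable
for all regular $\mu$ with $\chi<\mu\le\kappa$. Now use fact \ref{f:reg}
if $\kappa$ is regular, and theorem \ref{tm:main} if it is singular.
\end{proof}

Our most important source of adequate pairs is Shelah's revised GCH.

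\begin{qtheorem}[Shelah, \cite{Sh}]
Let $\chi$ be an uncountable strong limit cardinal and $\lambda\ge\chi$.
Then for every sufficiently large regular $\theta<\chi$ there is a family
$\mathcal P\subs[\lambda]^{\le\theta}$ of size $\lambda$ such that each
member of $[\lambda]^\theta$ is covered by fewer than $\theta$ members
of $\mathcal P$.
\end{qtheorem}

\begin{lemma}\label{lm:adeq}
Let $\theta$ be an uncountable regular cardinal. The pair $(\Theta,\chi)$
is adequate for $\kappa$ in each of the following cases.
\begin{enumerate}[(1)]
\item $\chi$ is a strong limit, $\theta<\chi<\kappa$, and $\Theta$ is the
set of regular cardinals in $[\theta,\chi)$.
\item $\chi=2^\theta<\kappa\le\chi^{+\theta}$ and $\Theta=\{\theta\}$.
\item The singular cardinal hypothesis SCH holds,
$\chi=2^{\theta^{++}}<\kappa$, and
$\Theta=\{\theta,\theta^+,\theta^{++}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
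(1) Let $\lambda\ge\chi$, and let $\mathcal P$ be given by Shelah's
theorem for a regular $\eta<\chi$. Each member of $[\lambda]^\eta$ meets
some $P\in\mathcal P$ in $\eta$ points. Hence
$\bigcup_{P\in\mathcal P}[P]^\eta$ is dense, and its size is at most
$\lambda\cdot2^\eta=\lambda$. So $\den(\lambda,\eta)\le\lambda$ for all
sufficiently large regular $\eta<\chi$.

For the other cases note the following. If $\eta<\lambda$ is regular and
$\cf(\lambda)\ne\eta$, then each member of $[\lambda]^\eta$ has a bounded
subset of size $\eta$. So $\den(\lambda,\eta)\le\lambda$ holds provided
that $\den(\lambda',\eta)\le\lambda$ for all cardinals
$\lambda'\in[\eta,\lambda)$.

(2) We have $\chi^\theta=\chi$, and no cardinal in
$(\chi,\chi^{+\theta})$ has cofinality $\theta$. So
$\den(\lambda,\theta)\le\lambda$ for all
$\lambda\in[\chi,\chi^{+\theta})$, by induction.

(3) Let $\lambda\ge\chi$ and $\eta\in\Theta$. By SCH, each infinite
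$\lambda'<\lambda$ satisfies
$(\lambda')^\eta\le\max\{2^\eta,(\lambda')^+\}\le\lambda$; see
\cite[Theorem 5.22]{Je}. So $\den(\lambda,\eta)\le\lambda$ unless
$\eta=\cf(\lambda)$. Thus two values of $\lambda$ exclude at most two
members of $\Theta$.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:A}]
Let $\chi=\beth_\omega(L(X))$ and let $\Theta$ be the set of regular
cardinals between $L(X)$ and $\chi$. Every non-empty regular closed
$F\subs X$ is $\theta$-compact for all $\theta\in\Theta$ and has size
greater than $\chi$. If $|F|=\Delta(F)$, then $F$ is maximally resolvable
by lemma \ref{lm:adeq}(1) and theorem \ref{tm:comp}. Now apply fact
\ref{f:red}.
\end{proof}

A space is \emph{linearly Lindel\"of} iff it is $\theta$-compact for all
uncountable regular $\theta$, and this is all that is used below. Lipin
\cite[Theorem 4.6]{Li} proved that a regular $\cf(\kappa)$-compact space
$X$ with $|X|=\Delta(X)=\kappa$ is maximally resolvable. This gives case
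(1) of the next corollary. The other cases follow from theorem
\ref{tm:comp} and lemma \ref{lm:adeq} with $\theta=\omega_1$.

\begin{corollary}\label{co:lind}
A regular linearly Lindel\"of space $X$ with $|X|=\Delta(X)=\kappa$ is
maximally resolvable in each of the following cases:
\begin{enumerate}[(1)]
\item $\cf(\kappa)>\omega$;
\item $\kappa>\beth_\omega$;
\item $2^{\omega_1}<\kappa\le(2^{\omega_1})^{+\omega_1}$;
\item $\kappa>2^{\omega_3}$ and SCH holds.
\end{enumerate}
\end{corollary}

Theorem \ref{tm:B} is the special case $\beth_\omega=\aleph_\omega$ of
our next result.

\begin{corollary}
Assume that $2^{\omega_1}<\aleph_\omega$ and
$\beth_\omega<\aleph_{\omega_1}$. Then every regular linearly Lindel\"of
space of uncountable dispersion character is maximally resolvable.
\end{corollary}

\begin{proof}
We have $(2^{\omega_1})^{+\omega_1}=\aleph_{\omega_1}$. Hence every
uncountable $\kappa$ falls under one of the cases (1)--(3) of corollary
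\ref{co:lind}, and fact \ref{f:red} applies.
\end{proof}

So question (I) remains open only for some cardinals
$\kappa\le\beth_\omega$ of countable cofinality. Its first instance is
the following.

\begin{problem}\label{pr:lind}
Assume that $2^{\omega_1}>\aleph_\omega$. Is every regular Lindel\"of
space $X$ with $|X|=\Delta(X)=\aleph_\omega$ maximally resolvable?
\end{problem}

\section{Applications to spaces of small extent}\label{sc:ext}

Complete accumulation points were needed above only to obtain trace
resolvability. In the constructible universe we can do without them. The
proof uses least counterexamples and condensation, as in Jensen's proof
of $\diamondsuit$ in \cite{Jen}.

\begin{lemma}\label{lm:L}
Assume $V=L$. Let $\mu$ be an uncountable regular cardinal, and let $X$
be a space in which every set of size $\mu$ has a subset of size $<\mu$
that has an accumulation point. Then $X$ is $\mu$-trace resolvable.
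\end{lemma}

\begin{proof}
Call a set \emph{small} if it has size $<\mu$. Let $Y\in[X]^\mu$ and a
small $H\subs X$ be given. Since $\mu^{<\mu}=\mu$, there is a set
$Z\supset Y\cup H$ of size $\mu$ such that each small subset of $Z$ that
has an accumulation point in $X$ has one in $Z$. We identify $Z$ with
$\mu$, and take closures and accumulation points in $Z$. Let
$T=T_\mu(Z)$. For $x\in\mu\setm T$ fix an ordinal $s(x)<\mu$ that is a
$\mu$-trap of $x$ in $Z$. Let $\{A_\alpha:\alpha<\mu\}$ list the small
subsets of $\mu$, and put
\[
E=\{(\alpha,x):x\in A_\alpha\},\qquad
Q=\{(\alpha,x):x\in\overline{A_\alpha}\}.
\]

Given $\gamma\le\mu$ and a colouring $d$, we call $(F,i)$ a
\emph{$\gamma$-witness for $d$} if
\begin{enumerate}[(a)]
\item $F$ is an unbounded subset of $\gamma$ and $F\cap T=\emptyset$;
\item if $\alpha<\gamma$ and $A_\alpha\cap\gamma\subs F$, then
$\overline{A_\alpha}\cap\gamma\subs F$;
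\item $i<\gamma$ and $F$ omits the colour $i$ in $d$.
\end{enumerate}
This is a $\Delta_0$ statement about $F$, $i$, $\gamma$, $T\cap\gamma$
and the intersections of $E$, $Q$ and $d$ with $\gamma\times\gamma$.

We define an increasing continuous sequence of small colourings
$c_\gamma$ of $\mu\setm H$, for $\gamma<\mu$, starting with
$c_0=\emptyset$. Step $\gamma$ has two parts. First, if there is a
$\gamma$-witness for $c_\gamma$, let $(F,i)$ be the $<_L$-least one. If
$\overline F\setm H$ has an uncoloured point, give one such point the
colour $i$. Second, for each $x\in T\cap\gamma$ and $j<\gamma$, give the
colour $j$ to a small set of still uncoloured points outside $H$ that has
$x$ in its closure. Let $c=\bigcup_{\gamma<\mu}c_\gamma$.

\begin{claim}
There is no $\mu$-witness for $c$.
\end{claim}

\begin{proof}
Otherwise let $(F,i)$ be the $<_L$-least one. By (b), $F$ includes the
closure of each of its small subsets. There is a club $C\subs\mu$ such
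that every $\gamma\in C$ satisfies
\begin{enumerate}[(i)]
\item $H\subs\gamma$, $c_\gamma=c\cap(\gamma\times\gamma)$, and
$s(x)<\gamma$ for all $x\in\gamma\setm T$;
\item $(F\cap\gamma,i)$ is the $<_L$-least $\gamma$-witness for
$c_\gamma$.
\end{enumerate}
Indeed, (i) holds on a club by the usual closure argument. Also, club
many $\gamma$ have the form $M\cap\mu$, where $M\prec L_{\mu^+}$ contains
$\mu$, $E$, $Q$, $T$, $c$, $F$ and $i$. The transitive collapse of such
an $M$ is some $L_\beta$. The collapsing map fixes $i$, sends $\mu$ to
$\gamma$, and sends the other five sets to their restrictions to
$\gamma$. Being a witness is absolute and $L_\beta$ is an initial segment
of $<_L$, so (ii) holds whenever (i) does.

Let $B\subs F$ consist of one point from each interval
$[\gamma,\gamma')$, where $\gamma<\gamma'$ are consecutive members of
$C$. Such points exist by (ii). By our assumptions there is a least
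$\delta<\mu$ such that $B\cap\delta$ has an accumulation point $x$. By
minimality, $B\cap\delta$ has no largest element and has supremum
$\delta$, hence $\delta\in C$. Minimality also shows that $x$ is in the
closure of $B\cap[\beta,\delta)$ for every $\beta<\delta$. We have
$x\in F$, so $x\notin T$. If $x<\delta$ then $s(x)<\delta$ by (i), which
is impossible. Thus $x\ge\delta$.

By (i), $x$ is a point of $\overline{F\cap\delta}\setm H$ that is not
coloured by $c_\delta$. By (ii), some point of $\overline{F\cap\delta}$
was therefore given the colour $i$ at step $\delta$. But this point
belongs to $F$, contradicting (c).
\end{proof}

Finally, let $U$ be open in $X$, and let $F\subs U$ be closed in $X$ with
$|F\cap Y|=\mu$. If $F$ meets $T$ then $U$ gets all colours, by the
second part of the construction. If not, then $F\cap Z$ satisfies (a) and
(b) for $\gamma=\mu$, and so it gets all colours by the claim.
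\end{proof}

The assumption of lemma \ref{lm:L} may fail if $\mu=\ext(X)^+$. In that
case we use the following ZFC result. Its proof is Lipin's argument from
\cite[section 4]{Li}, which in turn builds on \cite{JSS3}. Call a set
$A\in[X]^\kappa$ \emph{thin} if no subset of $A$ of size $<\kappa$ has an
accumulation point in $X$.

\begin{lemma}\label{lm:thin}
Let $\kappa$ be a regular cardinal and $X$ a regular space with
$\eh(X)\le\kappa=|X|$. If every non-empty open set includes a thin set,
then $X$ is $\kappa$-resolvable.
\end{lemma}

\begin{proof}
Say that a non-empty set $P\subs X$ is \emph{rich} if there is an almost
disjoint family $\acal_P$ of thin sets such that $B'\subs P$ for all
$B\in\acal_P$, and each point of $P$ is an accumulation point of
$\kappa^+$ members of $\acal_P$. (Almost disjoint means that the pairwise
intersections have size $<\kappa$.)

The closure of any thin set $A$ includes a rich set. Indeed, take an
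almost disjoint family of $\kappa^+$ members of $[A]^\kappa$. Let $P$ be
the set of points that are accumulation points of $\kappa^+$ of them.
Since $|X|=\kappa$, at most $\kappa$ members have an accumulation point
outside $P$. The remaining ones show that $P$ is rich; note that
$P\ne\emptyset$ because $\eh(X)\le\kappa$.

Let $\mathcal P$ be a maximal disjoint family of rich sets. By
regularity, $D=\bigcup\mathcal P$ is dense. If $P_0,P_1\in\mathcal P$ are
distinct, $B_0\in\acal_{P_0}$ and $B_1\in\acal_{P_1}$, then
$(B_0\cap B_1)'=\emptyset$, hence $|B_0\cap B_1|<\kappa$. So for $x\in D$
and $i<\kappa$ we can choose pairwise almost disjoint thin sets $B_{x,i}$
with $x\in B_{x,i}'$. There are $\kappa$ of them, so they can be made
disjoint by removing fewer than $\kappa$ points from each. By thinness
this does not change their accumulation points. Then the sets
$\bigcup_{x\in D}B_{x,i}$, for $i<\kappa$, are disjoint and dense.
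\end{proof}

\begin{proof}[Proof of theorem \ref{tm:C}]
By fact \ref{f:red} it suffices to consider a regular space $X$ with
$|X|=\Delta(X)=\kappa>\ext(X)$, and to find a non-empty
$\kappa$-resolvable subspace of it. Let $\theta=\ext(X)^+$, so that
$\eh(X)\le\theta\le\kappa$.

Assume first that $\kappa$ is regular. If every non-empty open set
includes a thin set, then lemma \ref{lm:thin} applies. Otherwise some
non-empty regular closed set $F$ includes no thin set. Then $F$ is
$\kappa$-trace resolvable by lemma \ref{lm:L}, and so it is
$\kappa$-resolvable by fact \ref{f:reg}.

Now assume that $\kappa$ is singular. As GCH holds, lemma
\ref{lm:adeq}(3) shows that $\Theta=\{\theta,\theta^+,\theta^{++}\}$ and
$\chi=\theta^{+++}$ form an adequate pair for $\kappa$. By lemma
\ref{lm:L}, $X$ is $\mu$-trace resolvable for every regular
$\mu>\theta$. Hence theorem \ref{tm:main} applies.
\end{proof}

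We do not know whether the assumption $V=L$ can be dropped, even in the
smallest case.

\begin{problem}\label{pr:ext}
Is it provable in ZFC that every regular space $X$ of countable extent
with $|X|=\Delta(X)=\omega_1$ is $\omega_1$-resolvable?
\end{problem}

\end{document}
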